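# A short proof of the smoothed bounds on the number of Pareto optima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunsch and Röglin bounded the number of Pareto optima of an integer optimization problem with $d$ randomly perturbed linear objectives and one arbitrary objective. They proved three theorems: one for the expectation, one for higher moments, and one for zero-preserving perturbations. We derive all three from one inequality with an elementary, self-contained proof of about a page. The inequality is also stronger. It gives $O(n^{2d}\phi^d)$ without the assumption of quasiconcave densities. For zero-preserving perturbations it covers all moments and lowers the exponent of $n$ from $d^3+d^2+d$ to $2d$, which is optimal.

## 1. Introduction

### The model

Let $n,d,K\ge 1$ be integers and let $\phi\ge 1/2$. Fix a nonempty set $S\subseteq\{0,\dots,K\}^n$ of solutions and an arbitrary function $h:S\to\mathbb R$.

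Let $V$ be a random $d\times n$ matrix with independent entries $V_{ti}$ and rows $V_1,\dots,V_d$. Each entry is either identically zero or *perturbed*, meaning that it has a density on $[-1,1]$ bounded by $\phi$. This is the model of *zero-preserving perturbations*. The *standard model* is the special case in which every entry is perturbed.

We minimize the $d+1$ objectives $V_1x,\dots,V_dx,h(x)$. A solution is *Pareto-optimal* if no solution is at least as good in every objective and better in one. Let $\mathrm{PO}$ be the number of Pareto-optimal solutions. As in [BR15], solutions with the same objective vector are counted once. Inequalities between vectors are coordinatewise.

### Previous results

Consider first the standard model with $K=1$. For $d=1$, Beier and Vöcking [BV04] proved $\mathbb E\,\mathrm{PO}=O(n^4\phi)$, and Beier, Röglin and Vöcking [BRV07] improved this to $O(n^2\phi)$. Röglin and Teng [RT09] gave the first polynomial bounds for every fixed $d$, including bounds on moments. Moitra and O'Donnell [MO12] proved $\mathbb E\,\mathrm{PO}=O(n^{2d}\phi^{d(d+1)/2})$.

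Brunsch and Röglin [BR15] proved the following bounds, up to constants depending only on $d$ and on the integer $c\ge1$. Theorem numbers refer to the arXiv version.

| Result in [BR15] | Quasiconcave densities | Arbitrary densities | Additional factor |
|---|---|---|---|
| Thm 1: $\mathbb E\,\mathrm{PO}$, zero-preserving | $n^{d^3+d^2+d}\phi^d$ | $(n\phi)^{d^3+d^2+d}$ | $K^{(d+1)^5}$ |
| Thm 3: $\mathbb E\,\mathrm{PO}$, standard | $n^{2d}\phi^d$ | $n^{2d}\phi^{d(d+1)}$ | $K^{2(d+1)^2}$ |
| Thm 4: $\mathbb E\,\mathrm{PO}^c$, standard | $(n^{2d}\phi^d)^c$ | $(n^{2d}\phi^{d(d+1)})^c$ | $K^{(c+1)^2(d+1)^2}$ |

To my knowledge, [MO12] and [BR15] contain the best upper bounds for general $d$, and no simpler proof of them has appeared. See [R20] for a survey.

Both papers use a witness algorithm that assigns a certificate to each Pareto optimum. A second algorithm reconstructs the optimum from the certificate and partial information about $V$. The proof in [BR15] also needs rank computations for the certificates and a theorem on linear combinations of random variables given other such combinations. It extends this machinery once for moments and once more for zero-preserving perturbations.

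### What is new

**Theorem 1.** *In the zero-preserving model, with arbitrary densities bounded by $\phi$, and for every real $c\ge1$,*
$$
\big(\mathbb E\,\mathrm{PO}^c\big)^{1/c}\;\le\;2\,\big\lceil 4dK(K+1)^c\,n^2\phi\big\rceil^{d}.
$$

In particular,
$$
\mathbb E\,\mathrm{PO}=O_d\big(K^{2d}n^{2d}\phi^d\big),\qquad
\mathbb E\,\mathrm{PO}^c=O_{c,d}\big(K^{c(c+1)d}\,(n^{2d}\phi^d)^c\big).
$$
Each exponent of $K$, $n$ and $\phi$ here is at most the corresponding exponent in the table. Since $K,n\ge1$ and $\phi\ge1/2$, Theorem 1 implies all six bounds, including their dependence on $K$.

The main contribution is the proof in Section 2. It uses no witness algorithms, certificates, linear algebra or limiting argument. Beyond conditioning on all entries but one, its only probabilistic tool is Jensen's inequality.

The statement also improves on [BR15] in three ways.

1. The factor $\phi^d$ holds for all bounded densities. For these, the best previous exponent of $\phi$ was $d(d+1)/2$ [MO12].
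2. For zero-preserving perturbations, the exponent of $n$ drops to $2d$. A better bound was asked for in [BR15]. Section 4 shows that ours is tight.
3. Higher moments are bounded for zero-preserving perturbations, a case left open in [BR15].

### The idea

Call a solution a record if no solution that precedes it in the order given by $h$ is at least as good in all $d$ linear objectives. Solutions that are records with a margin $\delta$ lie in distinct cubes of side $\delta$, so there are at most about $(Kn/\delta)^d$ of them.

If a record lacks this margin, then some coefficient $V_{ti}$ lies within $\delta$ of a critical value. For a fixed solution and a fixed coefficient, this has probability $O(\phi\delta)$. We cannot afford to sum this probability over all solutions. However, it suffices to sum over the solutions that are records *among those with the same $i$-th coordinate*.

That set does not depend on $V_{ti}$, and it is a union of $K+1$ sets of the very kind we are counting. So the unknown quantity appears on both sides of the resulting inequality. For a suitable $\delta$ of order $1/(n\phi)$, its coefficient on the right is $1/2$, and we can solve for it.

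## 2. Proof of Theorem 1

Fix a total order $\prec$ on $S$ along which $h$ is nondecreasing. For $T\subseteq S$, call $x\in T$ a *record of $T$* if there is no $y\in T$ with $y\prec x$ and $Vy\le Vx$. Let $N(T)$ be the number of records of $T$.

We have $\mathrm{PO}\le N(S)$. Indeed, the first solution $x$ with a given Pareto-optimal objective vector is a record of $S$: any $y\prec x$ with $Vy\le Vx$ would either dominate $x$ or have the same objective vector.

Among the finitely many subsets of $S$, **choose $T$ to maximize $\mathbb E\,N(T)^c$**. The set $T$ is nonempty and is not random. Put
$$
N=N(T),\qquad M=\mathbb E\,N^c,\qquad
\delta=\frac1{4dn\phi\,(K+1)^c},\qquad B=\lceil Kn/\delta\rceil^d .
$$
Then $1\le M<\infty$ and $\mathbb E\,\mathrm{PO}^c\le M$. It suffices to prove $M^{1/c}\le 2B$.

**Step 1: Few records have a margin.** Let $e_1,\dots,e_d$ be the unit vectors of $\mathbb R^d$. We impose the margin one objective at a time. For $0\le t\le d$, let
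$$
R_t=\big\{x\in T:\ \text{no } y\in T \text{ with } y\prec x \text{ satisfies } V(y-x)\le\delta(e_1+\dots+e_t)\big\}.
$$
Then $R_0\supseteq R_1\supseteq\dots\supseteq R_d$, and $R_0$ is the set of records of $T$.

For each $t$, the values $V_tx$ with $x\in T$ lie in an interval of length $K\sum_i|V_{ti}|\le Kn$. So the points $Vx$ can be covered by $B$ axis-parallel cubes of side $\delta$. If $y\prec x$ are in $T$ and $Vy,Vx$ lie in the same cube, then $x\notin R_d$. Hence
$$
|R_d|\le B. \tag{1}
$$

**Step 2: Slices.** For $1\le i\le n$, split $T$ into the slices $T_{i,a}=\{x\in T:x_i=a\}$, where $0\le a\le K$. Let $Q_i$ be the set of $x\in T$ that are records of their own slice.

A record of $T$ is a record of its slice, so $R_0\subseteq Q_i$. For $x,y$ in the same slice, $V(y-x)$ does not involve column $i$ of $V$. Hence **$Q_i$ does not depend on column $i$**. By convexity and the choice of $T$,
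$$
\mathbb E\,|Q_i|^c\le (K+1)^{c-1}\sum_{a=0}^K\mathbb E\,N(T_{i,a})^c\le (K+1)^cM. \tag{2}
$$

**Step 3: Records without a margin.** For $x\in T$ and $1\le t\le d$, let $Y_t(x)$ be the set of $y\in T$ with $y\prec x$ such that
$$
V_s(y-x)\le\delta\ \text{ for all } s<t,\qquad V_s(y-x)\le0\ \text{ for all } s>t.
$$
This set does not depend on row $t$. For each perturbed entry $V_{ti}$ and each sign $\sigma\in\{+1,-1\}$, define
$$
g_{ti\sigma}(x)=\min\big\{V_t(y-x):\ y\in Y_t(x),\ \sigma(y_i-x_i)\ge1\big\},
$$
with $\min\emptyset=\infty$. Let $L_{ti\sigma}$ be the number of $x\in Q_i$ with $0<g_{ti\sigma}(x)\le\delta$.

Suppose $x\in R_{t-1}\setminus R_t$. Since $x\in R_{t-1}$, every $y\in Y_t(x)$ has $V_t(y-x)>0$. Since $x\notin R_t$, some $y^*\in Y_t(x)$ has $V_t(y^*-x)\le\delta$. As $V_t(y^*-x)\ne0$, there is an $i$ such that $V_{ti}$ is perturbed and $y^*_i\ne x_i$. With $\sigma$ the sign of $y^*_i-x_i$, we get $0<g_{ti\sigma}(x)\le\delta$. Also $x\in R_0\subseteq Q_i$, so $x$ is counted by $L_{ti\sigma}$. Together with (1), this gives
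$$
N\le B+\sum_{t,i,\sigma}L_{ti\sigma}, \tag{3}
$$
where the sum has at most $2dn$ terms.

Now fix $(t,i,\sigma)$ and condition on all entries of $V$ except $V_{ti}$. This fixes $Q_i$ and all the sets $Y_t(x)$. Consider an $x\in Q_i$ for which the minimum defining $g_{ti\sigma}(x)$ is over a nonempty set.

Increasing $V_{ti}$ by $\eta>0$ raises every term of that minimum by at least $\eta$ if $\sigma=+1$. It lowers every term by at least $\eta$ if $\sigma=-1$. The same then holds for the minimum itself. So the event $0<g_{ti\sigma}(x)\le\delta$ confines $V_{ti}$ to an interval of length at most $\delta$, and it has conditional probability at most $\phi\delta$. Summing over $x\in Q_i$,
$$
\mathbb E\big[L_{ti\sigma}\ \big|\ \text{all entries except }V_{ti}\big]\le\phi\delta\,|Q_i|. \tag{4}
$$

**Step 4: Solving for $M$.** Using $N\le|Q_i|$, then (4), and then (2),
$$
\mathbb E\big[N^{c-1}L_{ti\sigma}\big]\le\mathbb E\big[|Q_i|^{c-1}L_{ti\sigma}\big]\le\phi\delta\;\mathbb E\,|Q_i|^c\le\phi\delta\,(K+1)^cM=\frac M{4dn}.
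$$
The second inequality holds because $|Q_i|$ is fixed by the conditioning in (4).

Multiply (3) by $N^{c-1}$ and take expectations. Jensen's inequality gives $\mathbb E\,N^{c-1}\le M^{1-1/c}$, so
$$
M\le B\,M^{1-1/c}+2dn\cdot\frac M{4dn}=B\,M^{1-1/c}+\frac M2 .
$$
Therefore $M^{1/c}\le2B$. $\qquad\blacksquare$

## 3. Two consequences

**Polynomial objectives.** Suppose each of the $d$ random objectives is a weighted sum of monomials with independent perturbed weights. Suppose there are $m$ monomials in total, each of degree at most $\Delta$.

Following [BR15], replace each solution by its vector of monomial values, which lies in $\{0,\dots,K^\Delta\}^m$. Give each such vector the least value of $h$ among its preimages. This produces a linear zero-preserving instance with the same Pareto-optimal objective vectors. Theorem 1 gives
$$
\mathbb E\,\mathrm{PO}=O_d\big(K^{2d\Delta}m^{2d}\phi^d\big),
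$$
which strengthens Corollary 2 of [BR15].

**Tail bound.** Let $A=2(5dKn^2\phi)^d$. The number inside the ceiling in Theorem 1 is at least $4$, so rounding up costs a factor of at most $5/4$. Hence $(\mathbb E\,\mathrm{PO}^c)^{1/c}\le (K+1)^{cd}A$.

For $\lambda\ge(K+1)^{2d}$, apply Markov's inequality to $\mathrm{PO}^c$ with $c=\ln\lambda/(2d\ln(K+1))\ge1$. This gives
$$
\Pr[\mathrm{PO}\ge\lambda A]\le\Big(\frac{(K+1)^{cd}}{\lambda}\Big)^c=\exp\Big(-\frac{(\ln\lambda)^2}{4d\ln(K+1)}\Big).
$$

## 4. Tightness for zero-preserving perturbations

This section is not needed for Theorem 1. It uses one published result.

**Theorem (Beier and Vöcking [BV04]; restated in [BR10, Theorem 2]).** *Give $u\in\{0,1\}^m$ the weight $w(u)=\sum_{i=1}^m2^iu_i$ and the profit $\sum_{i=1}^m p_iu_i$, where the $p_i$ are independent and uniform on $[0,1]$. If weight is minimized and profit is maximized, the expected number of Pareto optima is $\Omega(m^2)$.*

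**Proposition 2.** *For $2\le\phi\le n/d$, there is a zero-preserving instance with $K=1$ and uniform densities for which $\mathbb E\,\mathrm{PO}=\Omega_d(n^{2d}\phi^d)$.*

*Proof.* Let $m=\lfloor n/(2d)\rfloor\ge1$, so that $\phi\le n/d\le4m$. Take the instance above and rescale the $p_i$ to be uniform on $[0,1/\phi]$. This does not change its Pareto set.

We first make copies of this Pareto set, by a variant of the copy step of [BR10]. Add $m$ binary variables with independent profits uniform on $[1/2,1]$. Their density is $2\le\phi$. Let $s=\lfloor 2m/\phi\rfloor+1$, so that $2m/\phi<s\le6m/\phi$. For integers $0\le j\le m/s$, let $z^j\in\{0,1\}^m$ consist of $js$ ones followed by zeros. The feasible solutions are the pairs $(u,z^j)$, with weight $w(u)+j2^{m+1}$.

Increasing $j$ by one adds at least $s/2>m/\phi$ to the profit and adds $2^{m+1}$ to the weight. Both amounts exceed the effect of any change in $u$. So solutions with different $j$ never dominate each other, and the number of Pareto optima is multiplied by $\lfloor m/s\rfloor+1\ge\phi/6$. We now have a two-objective instance on $2m$ variables with $\Omega(m^2\phi)$ Pareto optima in expectation.

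Take the product of $d$ independent copies of this instance on disjoint blocks of variables, and fix any unused variables to $0$. Let $V_tx$ be minus the profit of block $t$, and let $h(x)$ be the total weight.

Suppose every block of $x$ is Pareto-optimal in its own copy, and let $Vy\le Vx$. Each block of $y$ has at least the profit of the corresponding block of $x$. It therefore has at least the same weight, and strictly more weight if it has strictly more profit. So $y$ does not dominate $x$, and $x$ is Pareto-optimal.

Distinct Pareto-optimal objective vectors of one copy have distinct profits. Hence $\mathrm{PO}$ is at least the product of the numbers of Pareto optima of the $d$ copies. By independence, $\mathbb E\,\mathrm{PO}=\Omega_d\big((m^2\phi)^d\big)=\Omega_d(n^{2d}\phi^d)$. $\qquad\blacksquare$

Since $\mathbb E\,\mathrm{PO}^c\ge(\mathbb E\,\mathrm{PO})^c$, Theorem 1 is tight up to a constant factor in this range of $\phi$, for all fixed $c$, $d$ and $K$. The construction uses zero coefficients, so it does not determine the exponent of $n$ in the standard model for $d\ge2$.

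## 5. Sources of the ideas

Ordering the solutions by the arbitrary objective, and splitting them by the value of one coordinate, are standard in this area [BRV07, MO12, BR15]. Step 1 is the grid argument behind small approximate Pareto sets [PY00]. The one-coefficient estimate in Step 3 is in the style of the isolation lemma [MVV87] and of the winner and loser gaps of [BV06]. Comparing optima with optima that have a margin was suggested by Ta-Shma's proof of the isolation lemma [T15].

The new ingredient is to keep the margin at scale $1/(n\phi)$ and to charge the records without a margin to the records of slices. The extremal choice of $T$ then absorbs that charge.
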